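\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Np}{\mathbb N^*}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\co}{\mathcal O}
\newcommand{\cp}{\mathcal P}
\newcommand{\cs}{\mathcal S}
\newcommand{\Psup}{\cp_{\rm sup}}
\newcommand{\Psub}{\cp_{\rm sub}}
\newcommand{\Pdec}{\cp_{\rm dec}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bt}{\mathbf t}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\mathrm e}

\title[Generic GW trees]{Generic Galton-Watson trees have a universal Martin boundary}
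\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local limits of a Galton-Watson tree conditioned on $\{Z_n=a_n\}$ are governed by the space-time Martin boundary. Its identification in the super-critical case is a question of Athreya and Ney (1970). In the solved cases the boundary is parametrized by an interval. We show that this is atypical. Fix any sub-exponential moment condition, at least as strong as finite variance (finiteness of all moments in the sub-critical case), and take a Baire generic offspring distribution satisfying it. In the sub-critical case and in the super-critical case without leaves, we determine the boundary: it is the Poulsen simplex, the minimal boundary is homeomorphic to the Hilbert space $\ell^2$, and every Gibbs tree is a local limit. In all the non-critical cases, the minimal boundary contains a closed copy of every Polish space.
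\end{abstract}

\maketitle

\section{Introduction}

Consider a Galton-Watson (GW) tree $\tau$ whose offspring distribution $p$ has mean $\mu$, and write $Z_n$ for the size of its $n$-th generation. Kesten \cite{k} showed that, for $\mu\le1$, conditioning on $\{Z_n>0\}$ produces in the local limit a tree with one infinite spine. Other limits appear for the tree $\tau_n$ obtained by conditioning on $\{Z_n=a_n\}$, with $a_n\ge1$. When $p$ is geometric, Abraham, Bouaziz and Delmas \cite{abd} found all of them. They form a family $(\tau^\theta,\theta\in[0,+\infty])$, which goes from the Kesten tree to a tree whose root has infinite degree.

For general $p$, the problem is to find the limits of the Martin kernel
\begin{equation}\label{eq:K}
K_{n,a}(h,k)=\frac{\P_k(Z_{n-h}=a)}{\P(Z_n=a)}\,\ind_{\{h\le n\}},
\end{equation}
where $Z_0=k$ under $\P_k$ and $\P=\P_1$. The \emph{Martin boundary} $\ch$ is the set of pointwise limit points of $K_{n,a}$ as $n\to\infty$, with $a\ge1$ arbitrary. Let $\cg$ be the convex set of non-negative space-time harmonic functions $H$ which vanish on extinction and satisfy $H(0,1)=1$. Its extreme points form the \emph{minimal boundary} $\cm\subset\ch$. Weighting $\tau$ by the martingale $H(n,Z_n)$ gives an infinite random tree $\tau^H$, which we call a \emph{Gibbs tree}. A local limit of $\tau_n$ with finite degrees is necessarily a Gibbs tree.

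Suppose that $\mu>1$ and that $p$ is aperiodic with finite variance. Athreya and Ney \cite{an70}, see also \cite[Section II.9]{an}, found a half-line $(H^\theta)$ in $\ch$, reached when $a_n/\mu^n\to\theta$, and asked what else $\ch$ contains. The functions $H^\theta$ are minimal by Lootgieter \cite{l}. The closest work to ours is that of Abraham and Delmas \cite{ad}. They prove that, when $p$ has bounded support, $\cm=\ch$ consists of this half-line and its two end points. They treat the sub-critical distributions which are conjugate to such a $p$, and they leave open the case where $p$ has no exponential moment. Overbeck \cite{o} computed the boundary of some branching processes in continuous time. All these boundaries are parametrized by one real number.

\medskip
We prove that for a typical $p$ the boundary is as large as it can be. Fix a non-decreasing weight $\omega:\N\to[1,+\infty)$ such that
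\[
\omega(k)\ge k^2\qquad\text{and}\qquad \lim_{k\to\infty}k^{-1}\log\omega(k)=0 .
\]
Let $\cp$ be the set of offspring distributions with $\sum_k\omega(k)p(k)<\infty$, endowed with the distance $\sum_k\omega(k)|p(k)-p'(k)|$. We distinguish three regimes.
\begin{itemize}
\item The \textbf{super-critical regime} is the class $\Psup=\{p\in\cp;\ \mu>1\}$.
\item The \textbf{leafless regime} is the class $\cp_0=\{p\in\Psup;\ p(0)=0\}$.
\item The \textbf{sub-critical regime} consists of the class $\Psub=\{p\in\cp;\ \mu<1\}$ and of the class $\Pdec$ of non-increasing $p\in\Psub$. For these two classes we also assume that $\log\omega(k)/\log k\to\infty$.
\end{itemize}
Each of the four classes is an open subset of a complete metric space. A property is \emph{generic} in a class if it holds on a dense $G_\delta$ subset of it. Recall that the Poulsen simplex is the unique non-trivial metrizable Choquet simplex whose extreme points are dense.

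\begin{theo}\label{th:1}
For generic $p$ in $\cp_0$, in $\Psub$ or in $\Pdec$:
\begin{itemize}
\item[(i)] the Martin boundary $\ch$ is affinely homeomorphic to the Poulsen simplex;
\item[(ii)] the minimal boundary $\cm$ is dense in $\ch$ and homeomorphic to $\ell^2$;
\item[(iii)] every Gibbs tree is the local limit in distribution of $\tau_n$ for some sequence $(a_n,n\in\Np)$.
\end{itemize}
\end{theo}

The set $\ch$ is described explicitly in Proposition \ref{prop:poulsen}. The next result allows super-critical trees with leaves. We set $W=\lim Z_n/\mu^n$ and $\tau^\theta=\tau^{H^\theta}$. This is the tree $\tau$ conditioned on $\{W=\theta\}$.

\begin{theo}\label{th:2}
For generic $p$ in $\Psup$ or in $\cp_0$, the set of limit points of $H^\theta$ as $\theta\to+\infty$ is the closed convex hull of $\{H^\theta,\ \theta\in(0,+\infty)\}$. For every probability measure $\nu$ on $(0,+\infty)$, there is a sequence $(a_n)$, with $a_n/\mu^n$ going to infinity as slowly as one wishes, such that $\tau_n$ converges locally in distribution to the mixture $\int\P(\tau^\theta\in\cdot)\,\nu(d\theta)$.
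\end{theo}

One of these mixtures is $\tau$ conditioned on non-extinction. So a very fat generation may leave no trace at all near the root.

\begin{theo}\label{th:3}
For generic $p$ in any of the four classes, every metrizable Choquet simplex is affinely homeomorphic to a compact face of $\cg$, and every Polish space is homeomorphic to a closed subset of $\cm$.
\end{theo}

In particular the Athreya-Ney family does not exhaust the minimal boundary, and no sub-exponential moment assumption makes it do so. Section \ref{sec:ex} gives an explicit distribution with uncountably many new minimal functions. We do not identify the whole of $\ch$ for super-critical trees with leaves. We also say nothing about critical distributions, or about a given distribution with a regular tail.

\begin{rem}
The proofs add to $p$ a tiny mass on large degrees, chosen so that a given large integer can be reached cheaply in only a few prescribed ways. The size of one generation then dictates the law of the previous ones. Using widely separated scales to make one distribution produce all possible limits is the idea behind Doeblin's universal laws \cite{do}. It is also classical that arbitrary simplices arise from graded graphs whose weights can be chosen freely at each level, see \cite{v}. Here the only freedom is one offspring distribution, shared by all the individuals.
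\end{rem}

Section \ref{sec:not} fixes the notations and contains the arithmetic lemma used in all the regimes. Section \ref{sec:crit} reduces Theorems \ref{th:1} and \ref{th:3} to approximation properties. These are checked in Section \ref{sec:leafless} for the leafless regime and in Section \ref{sec:sub} for the sub-critical regime. Section \ref{sec:sup} treats the super-critical regime and proves Theorem \ref{th:2}.

\section{Notations}\label{sec:not}

We write $\N=\{0,1,\ldots\}$, $\Np=\N\setminus\{0\}$, $|\cdot|_1$ for the $\ell^1$ norm, and $[z^j]g$ for the coefficient of $z^j$ in a power series $g$. The $n$-th iterate of $g$ is $g_n$. The generating function of $p$ is $f$.

\subsection{Trees and harmonic functions}

Trees are rooted and ordered, and local convergence is as in \cite[Section 2]{abd}. For a tree $\bt$, let $r_h(\bt)$ be its truncation at height $h$ and $z_h(\bt)$ the size of its generation $h$.

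Our functions are defined on $E=\{(n,k)\in\N\times\Np;\ \P(Z_n=k)>0\}$, and are extended by $0$ at $k=0$. They carry the topology of pointwise convergence. Thus $\cg$ is the set of $H\ge0$ with $H(0,1)=1$ and
\[
H(n,k)=\sum_{l\ge1}\P_k(Z_1=l)\,H(n+1,l),\qquad (n,k)\in E .
\]
(Allowing $H(n,0)>0$ adds at most one minimal function, which corresponds to conditioning on extinction.) The elements of $\cg$ and the kernels \eqref{eq:K} are bounded by $1/\P(Z_h=k)$ at $(h,k)$, so they lie in a compact metrizable set.

The law $\P^H$ of the Gibbs tree $\tau^H$ gives to $\{r_h=\bt\}$ the mass $H(h,z_h(\bt))\,\P(r_h(\tau)=\bt)$. For $h\le n$, the same formula with $K_{n,a_n}$ in place of $H$ gives the law of $r_h(\tau_n)$. Hence, for $H\in\cg$:
\begin{equation}\label{eq:loc}
\tau_n\xrightarrow[n\to\infty]{(d)}\tau^H\iff \lim_{n\to\infty}K_{n,a_n}=H .
\end{equation}

Set $\|\varphi\|_h=\E|\varphi(h,Z_h)|$. If $\varphi$ is harmonic up to time $n$, then $\|\varphi\|_h$ is non-decreasing in $h\le n$. By Scheff\'e's lemma, pointwise convergence of kernels or of elements of $\cg$ to some $H\in\cg$ implies convergence for every $\|\cdot\|_h$. Conversely, a limit of such functions for all these seminorms belongs to $\cg$.

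For $H\in\cg$ and $h\le n$, the Markov property gives
\begin{equation}\label{eq:back}
\P^H(Z_h=k\mid Z_n,Z_{n+1},\ldots)=\P(Z_h=k)\,K_{n,Z_n}(h,k),
\end{equation}
and therefore
\begin{equation}\label{eq:mix}
H(h,k)=\sum_a\P^H(Z_n=a)\,K_{n,a}(h,k).
\end{equation}
If $H\in\cm$, the tail $\sigma$-field of $Z$ is trivial under $\P^H$, see \cite{dy}. Backward martingale convergence in \eqref{eq:back} then gives
\begin{equation}\label{eq:as}
\lim_{n\to\infty}K_{n,Z_n}=H\qquad\P^H\text{-a.s., for }H\in\cm .
\end{equation}

\subsection{Simplices}

A Choquet simplex is a compact convex set which is a base of a cone that is a lattice for its own order. We use four published results.
\begin{itemize}
\item[(S1)] Every metrizable Choquet simplex is the inverse limit of a sequence of finite-dimensional simplices with surjective affine maps \cite{ll}.
\item[(S2)] Every non-empty Polish space is homeomorphic to the set of extreme points of a metrizable Choquet simplex \cite{h}.
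\item[(S3)] Up to affine homeomorphism there is a unique metrizable Choquet simplex, not reduced to a point, whose extreme points are dense. Its set of extreme points is homeomorphic to $\ell^2$ \cite{los}.
\item[(S4)] The complement of a countable subset of $\ell^2$ is homeomorphic to $\ell^2$ \cite{a}.
\end{itemize}

\subsection{Blocks and perturbations}\label{sec:blocks}

Let $A\subset\Np$ be finite and non-empty. A \emph{type} is a pair $v=(N,l)$ with $N\in A$ and $1\le l\le N$. The \emph{block} $N$ is the family $(N,1),\ldots,(N,N)$, each type being taken exactly once.

\begin{lem}\label{lem:blocks}
Let $\mu>1$ be transcendental. There exist distinct numbers $\alpha_v\in(0,1]$, with $\sum_{l}\alpha_{N,l}=1$ for all $N\in A$, and $\delta\in(0,1/4]$ with the following property. Set $\alpha=\min_v\alpha_v$ and $M=\lceil3/\alpha\rceil$. If $v_1,\ldots,v_r$ are types, $d_1,\ldots,d_r\in\mathbb Z$, $r\le M$ and
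\[
\Big|\sum_{i=1}^r\alpha_{v_i}\mu^{d_i}-1\Big|\le5\delta,
\]
then no $d_i$ is positive, and the $v_i$ with $d_i=0$ form a block.
\end{lem}

\begin{proof}
Choose the $\alpha_{N,l}\in(0,1/N)$ with $l<N$ so that, together with $1$, they are linearly independent over the countable field $\mathbb Q(\mu)$. Set $\alpha_{N,N}=1-\sum_{l<N}\alpha_{N,l}$. These numbers are distinct.

Suppose first that the sum equals $1$, and set $y_v=\sum_{i;\,v_i=v}\mu^{d_i}$. Linear independence gives $y_{N,l}=y_{N,N}$ for all $N,l$, and $\sum_Ny_{N,N}=1$. As $\mu$ is transcendental, these are identities between Laurent polynomials with coefficients in $\N$. So all the $d_i$ vanish and the $v_i$ form a block.

If no $\delta$ worked, there would be a sequence of counterexamples whose sums tend to $1$. Their exponents are bounded from above. Along a subsequence, $r$ and the $v_i$ are constant, and each $d_i$ is constant or tends to $-\infty$. The terms with constant $d_i$ have sum $1$, so they form a block with zero exponents. The other exponents are eventually negative. This is a contradiction.
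\end{proof}

For a large integer $X$, set $x_{N,l}=\lfloor\alpha_{N,l}X\rfloor$ for $l<N$ and $x_{N,N}=X-\sum_{l<N}x_{N,l}$. Then $x_v=\alpha_vX+O(1)$, and the $x_v$ of each block add up to $X$.

Call $p$ \emph{elementary} if, for some $\fb\ge2$, it is supported by $\{0,\ldots,\fb\}$ and positive on $\{1,\ldots,\fb\}$, and if moreover $\mu$ is transcendental when $\mu>1$, and $p(0)>p(1)$ when $\mu<1$. By truncation followed by a small perturbation, the elementary distributions with $\fb$ larger than any given number are dense in each class. In particular, generically $p(k)>0$ for all $k\ge1$.

We shall approximate an elementary $p$ by distributions $p_X$ as $X\to\infty$, and we write $\P_X,\E_X$ for the corresponding GW tree. A \emph{jump} is an individual with more than $\fb$ children, and its \emph{date} is the generation of its children. Let $J_n$ be the total number of children of the jumps with date $n$, and $R_n=Z_n-J_n$. Given the past, $R_n$ is a sum of $Z_{n-1}$ independent variables in $[0,\fb]$ with mean $\mu_X=\sum_{k\le\fb}kp_X(k)=\mu+o(1)$. Hoeffding's inequality gives, for $t,L>0$:
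\begin{equation}\label{eq:hoeff}
\P_X\big(|R_n-\mu_XZ_{n-1}|>t,\ Z_{n-1}\le L\big)\le2\exp\big(-2t^2/(\fb^2L)\big).
\end{equation}

\section{Two criteria}\label{sec:crit}

\subsection{A criterion for universality}

\begin{prop}\label{prop:univ}
Assume that some $\ce\subset\cm$ has at least two points and a convex closure. Then the conclusions of Theorem \ref{th:3} hold.
\end{prop}

\begin{proof}
Let $\Delta$ be a metrizable Choquet simplex. By (S1), $\Delta$ is the set of sequences $\xi=(\xi_i)_{i\ge1}$, where $\xi_i$ is a probability vector on a finite set $L_i$ and $\xi_i=\xi_{i+1}A_i$ for some stochastic matrices $A_i$. Moreover every probability vector on $L_i$ is the $i$-th term of some $\xi\in\Delta$.

We construct increasing times $h_i$ and, for $l\in L_i$, distinct functions $H_{i,l}\in\ce$ and disjoint sets $D_{i,l}\subset\Np$. With $H_i[\zeta]=\sum_l\zeta(l)H_{i,l}$, they will satisfy:
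\begin{align}
&\P^{H_{i,l}}(Z_{h_i}\in D_{i,l})\ge1-2^{-i},\label{eq:a}\\
&\|H_{i+1,l}-H_i[A_i(l,\cdot)]\|_{h_i}\le2^{-i},\label{eq:b}\\
&\|K_{h_{i+1},a}-H_{i+1,l}\|_{h_i}\le2^{-i}\quad\text{for }a\in D_{i+1,l}.\label{eq:c}
\end{align}
Suppose level $i$ is built. The closure of $\ce$ contains $H_i[A_i(l,\cdot)]$ and has no isolated point. So we can pick distinct $H_{i+1,l}\in\ce$ satisfying \eqref{eq:b}. Take $h\ge h_i$ and $\varepsilon\in(0,2^{-i}]$ such that these functions are more than $2\varepsilon$ apart for $\|\cdot\|_h$. Set
\[
D_{i+1,l}=\{a;\ \|K_{h_{i+1},a}-H_{i+1,l}\|_h\le\varepsilon\}.
\]
These sets are disjoint and satisfy \eqref{eq:c}. By \eqref{eq:as}, they satisfy \eqref{eq:a} if $h_{i+1}>h$ is large. Level $1$ is built in the same way from arbitrary distinct functions.

By \eqref{eq:b}, $H_i[\xi_i]$ converges to some $\Psi(\xi)\in\cg$, and
\begin{equation}\label{eq:psi}
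\|\Psi(\xi)-H_i[\xi_i]\|_{h_i}\le2^{1-i}.
\end{equation}
So $\Psi$ is affine and continuous. From \eqref{eq:a} and \eqref{eq:psi} we get
\[
\|\Psi(\xi)-\Psi(\xi')\|_{h_i}\ge|\xi_i-\xi'_i|_1-8\cdot2^{-i}.
\]
Since $|\xi_i-\xi_i'|_1$ is non-decreasing in $i$, the map $\Psi$ is injective.

Let $\cf$ be the set of $H\in\cg$ such that $\P^H(Z_{h_i}\in\bigcup_lD_{i,l})\to1$. It is a face of $\cg$, and it contains $\Psi(\Delta)$. Conversely, let $H\in\cf$. For large $i$, take $\xi^{(i)}\in\Delta$ whose $(i+1)$-th term is proportional to $(\P^H(Z_{h_{i+1}}\in D_{i+1,l}))_l$. By \eqref{eq:mix}, \eqref{eq:c} and \eqref{eq:psi}, we have $\|H-\Psi(\xi^{(i)})\|_{h_i}\to0$. As $\Psi(\Delta)$ is compact, it contains $H$.

Thus $\cf=\Psi(\Delta)$ is a compact face. Its set of extreme points is $\cf\cap\cm$, which is closed in $\cm$. We conclude with (S2).
\end{proof}

\subsection{A criterion for the Poulsen simplex}

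In this subsection $p$ belongs to $\cp_0$ or to $\Psub$. The extinction probability $\fc$ is accordingly $0$ or $1$. Following the Harris-Sevastyanov decomposition \cite[Section I.12]{an}, we introduce the formal power series
\[
g(z)=f(\fc+z)-\fc=\sum_{j\ge1}z^j\sum_{k\ge j}p(k)\binom kj\fc^{k-j}.
\]
Its coefficients are finite and depend continuously on $p$ in each class. Set $Q(i,j)=[z^j]g^i$ and $q_n(j)=Q^n(1,j)=[z^j]g_n$. When $q_{n+1}(j)>0$, define a probability vector on $\{1,\ldots,j\}$ by
\[
C_n(j,i)=\frac{q_n(i)\,Q(i,j)}{q_{n+1}(j)}\cdot
\]
If $\fc=0$, then $C_n(j,i)=\P(Z_n=i\mid Z_{n+1}=j)$.

Assume that $p(k)>0$ for all $k\ge1$. Then $E=\{(0,1)\}\cup(\Np)^2$, and $q_n(j)>0$ on $E$. For $u\ge0$ on $E$, set
\[
Qu(n,i)=\sum_jQ(i,j)u(n+1,j),\qquad \Phi u(n,k)=\sum_{i=1}^k\binom ki\fc^{k-i}u(n,i).
\]
The map $\Phi$ is linear, continuous and injective. Define
\[
\cs=\{u\ge0;\ u\ge Qu,\ u(0,1)=1\}.
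\]
This set contains the functions $u_{n,j}(h,i)=Q^{n-h}(i,j)\ind_{\{h\le n\}}/q_n(j)$, for $(n,j)\in E$. We call $u$ \emph{invariant} if $u=Qu$.

\begin{lem}\label{lem:S}
The set $\cs$ is a metrizable Choquet simplex. Its extreme points are the $u_{n,j}$ and the extreme points of the face of invariant functions. It is the closed convex hull of the $u_{n,j}$.
\end{lem}

\begin{proof}
We have $u(n,j)\le1/q_n(j)$ on $\cs$, and $\cs$ is closed by Fatou's lemma. So it is compact, and it is a base of the cone $\{u\ge0;\ u\ge Qu\}$. Every $u$ in this cone has the Riesz decomposition
\[
u=\sum_{(n,j)\in E}\lambda(n,j)\,u_{n,j}+u_\infty ,
\]
where $\lambda(n,j)=q_n(j)(u-Qu)(n,j)$ is non-negative and summable, and $u_\infty=\lim_mQ^mu$ is invariant. It is unique, so the cone is the product of $\ell^1_+(E)$ and of the cone of invariant functions. The latter is a lattice: the supremum of $u$ and $u'$ is the increasing limit of $Q^m\max(u,u')\le u+u'$. This proves the first two claims.

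Finally, $u\in\cs$ is the limit of the functions $u(h,i)\ind_{\{h\le n\}}$. They belong to $\cs$ and have no invariant part.
\end{proof}

\begin{lem}\label{lem:Phi}
We have $\ch\subset\Phi(\cs)$, and $\cg=\{\Phi u;\ u\in\cs\text{ invariant}\}$.
\end{lem}

\begin{proof}
Let $H\in\ch\cup\cg$. Using \eqref{eq:mix} if $H\in\cg$, we see that $H$ is the limit, along a subsequence, of functions $H_n=\sum_a\nu_n(a)K_{n,a}$ with $\nu_n$ a probability measure on $\Np$. Set $\fc_m=f_m(0)$, which increases to $\fc$. For $h\le n$, set
\[
w_n(h,i)=\sum_a\nu_n(a)\,\frac{[s^a](f_{n-h}(s)-\fc_{n-h})^i}{\P(Z_n=a)}\ge0 .
\]
The binomial formula gives $H_n(h,k)=\sum_{i=1}^k\binom ki\fc_{n-h}^{k-i}\,w_n(h,i)$. This system is triangular with unit diagonal. So $w_n$ converges to some $u\ge0$ with $\Phi u=H$. With $m=n-h-1\ge0$, we also have
\[
w_n(h,i)=\sum_j w_n(h+1,j)\ [z^j]\big(f(\fc_m+z)-f(\fc_m)\big)^i .
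\]
The coefficient on the right converges to $Q(i,j)$. Fatou's lemma gives $u\in\cs$.

Next, $\E_k\big[\binom{Z_1}j\fc^{Z_1-j}\big]=[z^j](\fc+g)^k=\sum_{i=1}^k\binom ki\fc^{k-i}Q(i,j)$ for $j\ge1$. Hence $\E_k[\Phi u(n+1,Z_1)]=\Phi Qu(n,k)$. So $\Phi u$ is harmonic if and only if $u$ is invariant.
\end{proof}

\begin{prop}\label{prop:poulsen}
Assume that $p(k)>0$ for all $k\ge1$ and that:
\begin{itemize}
\item[(U)] for every $n\ge1$, the set $\{C_n(j,\cdot),\ j\ge1\}$ is dense, for $|\cdot|_1$, in the set of probability measures on $\Np$.
\end{itemize}
Then $\ch=\Phi(\cs)$ and the conclusions of Theorem \ref{th:1} hold. Moreover, every $H\in\ch$ is the limit of a full sequence $(K_{n,a_n},n\in\Np)$.
\end{prop}

\begin{proof}
For $n\ge1$, let $\cs_n$ be the closed convex hull of $\{u_{n,i},\ i\ge1\}$. At every point of $E$ other than $(n+1,j)$ we have
\[
u_{n+1,j}=\sum_iC_n(j,i)\,u_{n,i}.
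\]
The set of probability measures on $\Np$ has no isolated point. So, by (U), each of them is a limit of $C_n(j,\cdot)$ along a sequence $j\to\infty$. It follows that
\[
\cs_n\subset\overline{\{u_{n+1,j},\ j\ge1\}}\subset\cs_{n+1}.
\]
We also have $u_{0,1}=\lim_ju_{1,j}\in\cs_1$. Therefore $\bigcup_n\cs_n$ is convex, and it is dense in $\cs$ by Lemma \ref{lem:S}. The extreme points $u_{n,j}$ are thus dense, and $\cs$ is the Poulsen simplex.

By Lemmas \ref{lem:S} and \ref{lem:Phi}, $\cm$ is obtained from the set of extreme points of $\Phi(\cs)$ by removing a countable set. By (S3) and (S4), it is homeomorphic to $\ell^2$. It is dense in $\Phi(\cs)$, since a countable subset of $\ell^2$ has a dense complement.

The set of $H$ whose distance to $\{K_{n,a},\ a\ge1\}$ tends to $0$ as $n\to\infty$ is closed. It contains $\cm$ by \eqref{eq:as}, hence it contains $\Phi(\cs)$. With Lemma \ref{lem:Phi}, this gives $\ch=\Phi(\cs)\supset\cg$ and the last claim. Property (iii) follows from \eqref{eq:loc}.
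\end{proof}

Under (U), Proposition \ref{prop:univ} applies with $\ce=\cm$. For $n\ge1$, $\eta>0$ and a finitely supported probability measure $\pi$ on $\Np$, the set
\begin{equation}\label{eq:open}
\{p;\ \exists j\ge1,\ q_{n+1}(j)>0\text{ and }|C_n(j,\cdot)-\pi|_1<\eta\}
\end{equation}
is open, because $C_n(j,\cdot)$ involves finitely many coefficients of $g$. Property (U) holds on a countable intersection of such sets. So Theorems \ref{th:1} and \ref{th:3} hold in $\cp_0$, $\Psub$ and $\Pdec$ as soon as the sets \eqref{eq:open} are dense. This is proved in Propositions \ref{prop:leafless} and \ref{prop:sub}.

\begin{rem}
The non-harmonic points of $\ch$ correspond to condensation. Take $u=\sum_n\lambda_nu_{n,1}$, with $\lambda$ a probability measure on $\N$. Then $\|\Phi u\|_h=\sum_iq_h(i)u(h,i)=\sum_{n\ge h}\lambda_n$. If $K_{n,a_n}\to\Phi u$, then in every local limit point of $\tau_n$ the lowest vertex of infinite degree has a height with law $\lambda$. In \cite{abd}, this height is always $0$.
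\end{rem}

\section{The leafless regime or the arithmetic case}\label{sec:leafless}

\subsection{Prescribing the previous generation}

\begin{prop}\label{prop:leafless}
The sets \eqref{eq:open} are dense in $\cp_0$.
\end{prop}

\begin{proof}
Let $A$ be the support of $\pi$, and let $p\in\cp_0$ be elementary with $\fb\ge\max A$. Then $q_n(N)=\P(Z_n=N)>0$ for $N\in A$. With the notations of Section \ref{sec:blocks}, set $\kappa=(X\omega(X))^{-\fb}$ and
\[
\varepsilon_{N,l}=\Big(\frac{\kappa\,\pi(N)}{N!\,q_n(N)}\Big)^{1/N},\qquad p_X=p+\sum_v\varepsilon_v(\delta_{x_v}-\delta_1).
\]
Since $\varepsilon_v=O(1/(X\omega(X)))$, we have $p_X\to p$ in $\cp_0$. Notice that $\kappa=\e^{-o(X)}$. A jump with $x_v$ children is said to have type $v$.

Let $\Gamma_N$ be the event that no jump has date at most $n$, that $Z_n=N$, and that the individuals of generation $n$ are jumps whose types form the block $N$. It is contained in $\{Z_{n+1}=X\}$, and
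\[
\P_X(\Gamma_N)\sim q_n(N)\,N!\prod_l\varepsilon_{N,l}=\kappa\,\pi(N).
\]
It is enough to show that the rest of $\{Z_{n+1}=X\}$ has probability $o(\kappa)$. Indeed, the vector $C_n(X,\cdot)$ associated with $p_X$ then converges to $\pi$.

There are no leaves. So, on $\{Z_{n+1}=X\}$, we have $Z_m\le X$ for $m\le n+1$, and at most $M$ jumps have a date at most $n+1$. By \eqref{eq:hoeff}, outside an event whose probability is exponentially small in $X$, we also have
\[
|Z_m-\mu_XZ_{m-1}-J_m|\le\frac{\delta X}{(n+1)\mu^n}\qquad\text{for }1\le m\le n+1 .
\]
Multiply by $\mu^{n+1-m}/X$ and sum over $m$. If the jumps have types $v_i$ and dates $m_i$, we get
\[
\Big|1-\sum_i\alpha_{v_i}\mu^{n+1-m_i}\Big|\le\delta+o(1).
\]
By Lemma \ref{lem:blocks}, all the dates equal $n+1$ and the types form a block $N$. Then $J_{n+1}=X$ and $R_{n+1}=0$. As there are no leaves, generation $n$ consists of these $N$ jumps only. So $\Gamma_N$ holds.
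\end{proof}

\subsection{An explicit example}\label{sec:ex}

\begin{prop}
Let $p(2^{i!})=8^{-i!}$ for $i\ge1$, the remaining mass being at $1$. Then $p$ has finite variance, and there are uncountably many $H\in\cm$ such that $n^{-1}\log Z_n\to+\infty$ in $\P^H$-probability.
\end{prop}

\begin{proof}
Set $y_i=2^{i!}$. The variance is finite since $\sum_iy_i^{-1}<\infty$. The mean $\mu=1+\sum_i(y_i-1)y_i^{-3}$ is a Liouville number, hence transcendental. For $(n,N)\in E$, we claim that
\begin{equation}\label{eq:pin}
\lim_{i\to\infty}\P(Z_n=N\mid Z_{n+1}=Ny_i)=1.
\end{equation}
The conditioning event has probability at least $\P(Z_n=N)y_i^{-3N}$. Define jumps with $\fb=y_{i-1}=y_i^{1/i}$. On this event, for large $i$, there are at most $2N$ jumps, each with $y_i$ children. For fixed $\varepsilon>0$, the bound \eqref{eq:hoeff} with $t=\varepsilon y_i$ and $L=Ny_i$ is $o(y_i^{-3N})$. So, as in the previous proof, with conditional probability tending to $1$ the dates $m_r$ of the jumps satisfy $|\sum_r\mu^{n+1-m_r}-N|=O(\varepsilon)$. This sum takes finitely many values, so it equals $N$ if $\varepsilon$ is small. By transcendence there are $N$ jumps, all with date $n+1$. Hence $Z_n=N$, which proves \eqref{eq:pin}.

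Set $j_0=1$ and $j_{n+1}=j_ny_{i_n}$, where $i_n\ge n+1$ is so large that $\P(Z_n\ne j_n\mid Z_{n+1}=j_{n+1})\le2^{-n}$. Then $\|K_{n+1,j_{n+1}}-K_{n,j_n}\|_n\le2^{1-n}$. So $K_{n,j_n}$ converges to some $H\in\cg$ with $\P^H(Z_n=j_n)\to1$. If $H'\in\cg$ is dominated by a multiple of $H$, then $\P^{H'}(Z_n=j_n)\to1$ as well, and \eqref{eq:mix} gives $H'=H$. Hence $H\in\cm$. There are infinitely many choices at each step, and two sequences $(j_n)$ which differ infinitely often give different functions.
\end{proof}

\section{The sub-critical regime or the binomial case}\label{sec:sub}

An individual with $x$ children now contributes $(1+z)^x-1$ to $g$. Atoms of $p$ therefore become binomial bumps in the coefficients of $g$. We make these bumps narrow enough to separate the blocks.

\begin{prop}\label{prop:sub}
The sets \eqref{eq:open} are dense in $\Psub$ and in $\Pdec$.
\end{prop}

\begin{proof}
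Let $A$ be the support of $\pi$, and let $p$ be elementary with $\fb\ge\max A$. Then $q_n(N)\ge\mu^{n-1}[z^N]g>0$ for $N\in A$. Take the $\alpha_v$ and $\delta$ given by Lemma \ref{lem:blocks} for an arbitrary transcendental number larger than $1$. We only need zero exponents: a finite family of types with $|\sum\alpha_{v_i}-1|\le5\delta$ has at most $M$ members, so it is a block. Below, $c>0$ denotes constants which do not depend on $X$.

\medskip\noindent\emph{The perturbation.}
Set $j=\lceil\sqrt{X\log\omega(X)}\,\rceil$. Then $j=o(X)$, while $\log\omega(X)$ and $\log X$ are $o(j)$. Set $\rho=j/X$, $z=\rho/(1-\rho)$, $\kappa=X^{-2\fb}$ and
\[
\gamma_{N,l}=\Big(\frac{\kappa\,\pi(N)}{N!\,q_n(N)}\Big)^{1/N},\qquad \varepsilon_v=\gamma_v\,z\,(1+z)^{-x_v}.
\]
We have $z\to0$ and $\gamma_v=O(X^{-2})=o(z)$. Define
\[
p_X=p+\sum_v\varepsilon_v\sum_{k=1}^{x_v-1}(\delta_k-\delta_0).
\]
Since $\varepsilon_v\le\e^{-cj}$, we have $p_X\to p$. If $p$ is non-increasing, so is $p_X$ for large $X$, because $p(0)>p(1)$.

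We mark with a tilde the quantities associated with $p_X$. Let $Y_v$ be binomial with parameters $(x_v,\rho)$. From $\sum_{k<x}\binom kl=\binom x{l+1}$, we get
\begin{equation}\label{eq:psi-sub}
\psi(s):=\tilde g(zs)=g(zs)+\sum_v\gamma_v\,\E\big[s^{Y_v-1}\ind_{\{Y_v\ge2\}}\big].
\end{equation}
The vector $\tilde C_n(j,\cdot)$ is proportional to $(\tilde q_n(i)\,[s^j]\psi^i)_{i\ge1}$. Let $Y$ be binomial with parameters $(X,\rho)$, and $\beta=\P(Y=j)$. As $j$ is the mode of $Y$, we have $\beta\ge1/(X+1)$, and thus $\e^{-cj}=o(\kappa\beta)$. It suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{i\ge1}\big|\tilde q_n(i)\,[s^j]\psi^i-\kappa\beta\,\pi(i)\big|=o(\kappa\beta).
\end{equation}

\medskip\noindent\emph{The first $n$ generations.}
Fix $\mu'\in(\mu,1)$. For large $X$, the function $g$ is $1$-Lipschitz on $[0,z]$, and
\[
\psi(1)=\tilde g(z)\le g(z)+\sum_v\gamma_v\le\mu'z .
\]
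So $g$ and $\tilde g$ map $[0,\mu'z]$ into itself. On this interval,
\[
0\le\tilde g-g\le X\sum_v\Big(\frac{1+\mu'z}{1+z}\Big)^{x_v}=X\sum_v\big(1-(1-\mu')\rho\big)^{x_v}\le\e^{-cj}.
\]
By induction, $\tilde g_n-g_n\le n\e^{-cj}$ there. Since $\tilde q_n\ge q_n$, we deduce that
\[
\sum_i|\tilde q_n(i)-q_n(i)|\,[s^j]\psi^i\le\tilde g_n(\psi(1))-g_n(\psi(1))=o(\kappa\beta).
\]
We may thus replace $\tilde q_n$ by $q_n$ in \eqref{eq:goal}. Only the indices $i\le\fb^n$ remain.

\medskip\noindent\emph{The last generation.}
Fix $i\le\fb^n$ and expand $\psi^i$ using \eqref{eq:psi-sub}. There is a bounded number of terms. In each term, $r\le i$ factors have types $v_1,\ldots,v_r$, and the others equal $g(zs)$. The coefficient of $s^j$ in such a term is at most
\[
g(z)^{i-r}\,\gamma_{v_1}\cdots\gamma_{v_r}\,\max_{|l|\le i\fb}\P(Y'=j+l),
\]
where $Y'$ is binomial with parameters $(x_{v_1}+\cdots+x_{v_r},\rho)$. There are three cases.
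\begin{itemize}
\item The types do not form a block. Then $|\E[Y']-j|\ge4\delta j$ for large $X$, and Chernoff's bound makes the coefficient $O(\e^{-cj})$.
\item They form a block $N<i$. Then $Y'$ is distributed as $Y$, and the coefficient is $O(g(z)\kappa\beta)=o(\kappa\beta)$.
\item They form the block $N=i$. There are $N!$ such terms. Since $\P(Y_v\le1)=O(\e^{-cj})$, each coefficient equals
\[
\frac{\kappa\,\pi(N)}{N!\,q_n(N)}\,\big(\P(Y=j+N)+O(\e^{-cj})\big).
\]
\end{itemize}
Finally $\P(Y=j+N)\sim\beta$, because
\[
\frac{\P(Y=k+1)}{\P(Y=k)}=\frac{(X-k)\,j}{(k+1)(X-j)}\longrightarrow1\qquad\text{for }k=j+O(1).
\]
This proves \eqref{eq:goal}.
\end{proof}

Theorem \ref{th:1} is now proved, and so is Theorem \ref{th:3} for the classes other than $\Psup$.

\section{The super-critical regime or the tilted case}\label{sec:sup}

With leaves, a block of jumps no longer determines the size of its generation. We prescribe the law of $W$ instead. Throughout this section $p$ belongs to $\Psup$ or to $\cp_0$.

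\subsection{The Athreya-Ney family}

We have $\E[W]=1$, and the law of $W$ has a positive continuous density $w$ on $(0,+\infty)$. Let $w_k$ be the density on $(0,+\infty)$ of the sum of $k$ independent copies of $W$, and set
\[
H^\theta(h,k)=\mu^h\,w_k(\mu^h\theta)/w(\theta).
\]
The following facts hold when $p$ is aperiodic, and so for generic $p$. They rest on \cite{an70,ds,l} and are collected in \cite[Sections 1.1--1.3]{ad}.
\begin{itemize}
\item[(F1)] For $\theta\in(0,+\infty)$ we have $H^\theta\in\cm$. The map $\theta\mapsto H^\theta$ is continuous, and $\P^{H^\theta}$ is a regular version of $\P(\,\cdot\mid W=\theta)$.
\item[(F2)] If $a_n/\mu^n\to\theta\in(0,+\infty)$, then $K_{n,a_n}\to H^\theta$.
\end{itemize}

Let $F\ge0$ be bounded and continuous on $[0,+\infty)$, with $F(0)=0$ and $F\not\equiv0$. We write $\P^F$ for the probability measure with density $F(W)/\E[F(W)]$. It is the law of the Gibbs tree associated with $H^F(h,k)=\E[F(W)\mid Z_h=k]/\E[F(W)]$. Under (F1):
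\begin{equation}\label{eq:HF}
H^F=\frac1{\E[F(W)]}\int_0^{\infty}H^\theta F(\theta)w(\theta)\,d\theta .
\end{equation}
We use functions of the form
\begin{equation}\label{eq:F}
F(x)=\sum_{N\in A}\pi_N\,x^N\e^{-\lambda x},
\end{equation}
with $A\subset\Np$ finite and non-empty, $\pi_N>0$ and $\lambda>0$.

For such an $F$, $h\in\Np$ and $\eta>0$, let $\co(F,h,\eta)$ be the set of $p$ for which there exist $T\ge h$ and a continuous function $G\ge0$, $G\not\equiv0$, with compact support in $(1/\eta,+\infty)$, such that
\begin{equation}\label{eq:O}
\sum_{k,a}\big|\P^G(Z_h=k,Z_T=a)-\P^F(Z_h=k)\,\P^G(Z_T=a)\big|<\eta .
\end{equation}
The quantity $\E[(W-Z_n/\mu^n)^2]={\rm Var}(Z_1)\,\mu^{-n-1}/(\mu-1)$ tends to $0$ locally uniformly in $p$. So the law of $(Z_h,Z_T,W)$ is weakly continuous in $p$. By Scheff\'e's lemma the left-hand side of \eqref{eq:O} is continuous in $p$, and $\co(F,h,\eta)$ is open.

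\subsection{Prescribing the martingale limit}

\begin{prop}\label{prop:sup}
The set $\co(F,h,\eta)$ is dense in $\Psup$ and in $\cp_0$.
\end{prop}

\begin{proof}
Let $p$ be elementary, and apply Lemma \ref{lem:blocks} to $A$ and $\mu$. A block of $N$ jumps will produce the factor $W^N$ in \eqref{eq:F}, and $G$ will produce the factor $\e^{-\lambda W}$.

\medskip\noindent\emph{Step 1: the constants.}
Set $m_2=1+\E[W^2]$. Choose $d\in\Np$, then $\delta_1>0$ and $c>0$, such that
\[
\alpha\mu^{d}\ge3,\qquad\delta_1\sum_{n>-d}\mu^{-n/2}\le\delta,\qquad 3c\le\min\Big(\frac{\mu^{-d}}{16m_2},\frac{\delta_1^2}{\fb^2}\Big).
\]
For $T>\max(h,d)$, set $\sigma=\lambda\mu^{-T}$ and $s=\E[\e^{-\sigma W}]$. With $(y)_N=y(y-1)\cdots(y-N+1)$, define
\[
\rho(k,r)=s^r\sum_{N\in A}\frac{\pi_N}{\mu^{N(T-1)}}\,\E\Big[\ind_{\{Z_h=k\}}\,(Z_{T-1})_N\,\P_{Z_{T-1}-N}(Z_1=r)\Big],
\]
where the terms with $Z_{T-1}<N$ are zero. This vanishes for $r>\fb^T$. We have $\sum_r\rho(k,r)=\E[\ind_{\{Z_h=k\}}F_T]$, with
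\[
F_T=\sum_{N\in A}\frac{\pi_N}{\mu^{N(T-1)}}\,(Z_{T-1})_N\,f(s)^{Z_{T-1}-N}.
\]
Since $f(s)=\E[\e^{-\mu\sigma W}]$, we have $\log f(s)\sim-\lambda\mu^{-(T-1)}$ as $T\to\infty$. So $F_T$ is uniformly bounded and converges a.s.\ to $F(W)$.

Let $(Z^*,R^*)$ have a law proportional to $\rho$. We fix $T$ so large that $\sigma\le\min(c,\delta/(2m_2))$ and
\begin{equation}\label{eq:T}
|\P(Z^*\in\cdot)-\P^F(Z_h\in\cdot)|_1<\eta/2 .
\end{equation}
We then fix an integer $U>8\fb^T/\eta$. From now on, asymptotics refer to $X\to\infty$.

\medskip\noindent\emph{Step 2: the perturbation.}
Define
\[
\nu_X=\sum_{N\in A}\Big(\sum_{l<N}\e^{-cx_{N,l}}\delta_{x_{N,l}}+\frac{\pi_N\,\e^{-cx_{N,N}}}{\mu^{N(T-1)}}\sum_{y=1}^Us^{-y}\,\delta_{x_{N,N}+y}\Big)
\]
and
\[
p_X=p+\sum_x\nu_X(x)\big(\delta_x+(x-2)\delta_1-(x-1)\delta_2\big).
\]
The mass of $\nu_X$ is $O(\e^{-c\alpha X})$. So, for large $X$, $p_X$ is a distribution in the class of $p$, and $p_X\to p$. Its mean is exactly $\mu$, and $\E_X[W^2]\le m_2$ for large $X$. Each jump has a well-defined type, and a jump of type $(N,N)$ also has a \emph{shift} $y\in\{1,\ldots,U\}$.

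Set $V_n=\mu^{T-n}Z_n/X$ and $V=\mu^TW/X=\lim_n V_n$. Let $\chi$ be continuous with values in $[0,1]$, equal to $1$ on $[1-\delta,1+\delta]$ and to $0$ outside $[1-2\delta,1+2\delta]$. We take
\[
G(x)=\e^{-\lambda x}\,\chi(\mu^Tx/X).
\]
Its support lies in $(1/\eta,+\infty)$ for large $X$. Let $\Gamma$ be the event that no jump has date less than $T$ and that the types of the jumps with date $T$ form a block.

\medskip\noindent\emph{Step 3: the event $\Gamma$ is forced.}
We prove that
\begin{equation}\label{eq:bad}
\P_X(|V-1|\le2\delta,\ \Gamma^c)\le\e^{-3cX+o(X)},
\end{equation}
by excluding four events. Given the first $n$ generations, $V$ equals $V_n$ times the average of $Z_n$ independent copies $W_l$ of $W$.

\smallskip
(a) \emph{For a suitable $D\in\Np$, the event $\{V_{T+D}\le2,\ |V-V_{T+D}|>\delta\}$.}
Since $\E_X[\e^{cZ_1/2}]$ is bounded in $X$, there are $t_1,C_1>0$ independent of $X$ such that $\Lambda(t):=\log\E_X[\e^{t(Z_1-\mu)}]\le C_1t^2$ for $|t|\le t_1$. The non-negative functions $\Lambda_n(t)=\log\E_X[\e^{t(Z_n/\mu^n-1)}]$ satisfy $\Lambda_0=0$ and
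\[
\Lambda_{n+1}(t)=\mu\Lambda_n(t/\mu)+\Lambda\big(t/\mu+\Lambda_n(t/\mu)\big).
\]
By induction, $\Lambda_n(t)\le Ct^2$ for $|t|\le t_0$, where $C=4C_1\mu/(\mu-1)$ and $t_0=\min(1/C,t_1/2)$. Fatou's lemma gives $\E_X[\e^{t(W-1)}]\le\e^{Ct^2}$ for $|t|\le t_0$.

On our event, $Z_{T+D}\le2\mu^DX$ and $|\sum_{l\le Z_{T+D}}(W_l-1)|>\delta\mu^DX$. Its probability is thus at most $2\exp(-\mu^DX(\delta t-2Ct^2))$ for $t\in(0,t_0]$. We fix $t$ small and then $D$ large, so that this is at most $2\e^{-3cX}$.

\smallskip
(b) \emph{The event that $V\le3/2$ and $V_n>2$ for some $n\le T+D$.}
Let $n$ be the first such time. Before the first jump we have $Z_m\le\fb^m$, so $V_m=o(1)$. A jump with date $m\le T-d$ gives $V_m\ge\mu^d(\alpha-o(1))>2$. So either $n>T-d$, or $n$ is the date of a jump. In both cases $Z_n\ge2\mu^{-d}X$.

The average of the $Z_n$ variables $W_l$ must be at most $3/4$. For $t\ge0$ we have $\E_X[\e^{-tW}]\le\exp(-t+m_2t^2/2)$. Taking $t=1/(4m_2)$, the conditional probability is at most $\exp(-Z_n/(32m_2))\le\e^{-3cX}$.

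\smallskip
Let $B$ be the event that $V_n\le2$ for all $n\le T+D$.

\smallskip
(c) \emph{The event that $B$ holds and more than $M$ jumps have date at most $T+D$.}
On $B$, the generations up to $T+D$ contain $O(X)$ individuals. Revealing their offspring in breadth-first order, we bound the probability by $O((X\e^{-c\alpha X})^M)\le\e^{-3cX+o(X)}$.

\smallskip
(d) \emph{The event that $B$ holds and $|R_n-\mu_XZ_{n-1}|>\delta_1\mu^{(n-T)/2}X$ for some $n$ with $T-d<n\le T+D$.}
By \eqref{eq:hoeff} with $L=2\mu^{n-T}X$, its probability is at most $2(d+D)\exp(-\delta_1^2X/\fb^2)=O(\e^{-3cX})$.

\smallskip
Suppose now that $|V-1|\le2\delta$ and that none of these four events occurs. By (b), the event $B$ holds. So no jump has date at most $T-d$, and $V_{T-d}=o(1)$. We sum the identity
\[
V_n-V_{n-1}=\mu^{T-n}(R_n-\mu Z_{n-1}+J_n)/X
\]
over $T-d<n\le T+D$. Let $v_i$ and $m_i$ be the types and dates of the jumps up to date $T+D$. By (d) and the choice of $\delta_1$,
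\[
\Big|V_{T+D}-\sum_i\alpha_{v_i}\mu^{T-m_i}\Big|\le\delta+o(1).
\]
By (a), $|V_{T+D}-1|\le3\delta$. By (c), the sum has at most $M$ terms. Lemma \ref{lem:blocks} shows that $\Gamma$ holds. This proves \eqref{eq:bad}.

\medskip\noindent\emph{Step 4: the main term.}
On $\Gamma$ we have $Z_T=X+y+R_T$, where $y\le U$ is the shift in the block and $R_T\le\fb^T$. Moreover
\[
G(W)=\exp\Big(-\sigma\sum_{l\le Z_T}W_l\Big)\,\chi\Big(X^{-1}\sum_{l\le Z_T}W_l\Big).
\]
Set $s_X=\E_X[\e^{-\sigma W}]$, which converges to $s$. The law of $W$ under $\P_X$, tilted by $\e^{-\sigma W}/s_X$, has a bounded variance. Its mean lies in $[1-\sigma m_2,1]\subset[1-\delta/2,1]$. Chebyshev's inequality under the tilted law gives, uniformly on $\Gamma$:
\[
\E_X[G(W)\mid r_T(\tau)]=(1+o(1))\,s_X^{Z_T}=(1+o(1))\,s_X^X\,s^{y+R_T}.
\]
The block $N$ can be placed in generation $T-1$ in $(Z_{T-1})_N$ ways. With shift $y$, the product of the weights of its jumps is $\pi_N\mu^{-N(T-1)}\e^{-cX}s^{-y}$. The other individuals in generations $0,\ldots,T-1$ have finitely many possible configurations, whose weights converge to those given by $p$. The factors $s^{y}$ and $s^{-y}$ cancel, and we get
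\[
\E_X\big[G(W);\ \Gamma,\ Z_h=k,\ R_T=r,\text{ the shift is }y\big]=\e^{-cX}s_X^X\big(\rho(k,r)+o(1)\big).
\]
By Jensen's inequality, $s_X\ge\e^{-\sigma}\ge\e^{-c}$. So $\e^{-cX}s_X^X\ge\e^{-2cX}$. As $G\le1$, the contribution of $\Gamma^c$ is negligible by \eqref{eq:bad}.

Therefore the law of $(Z_h,Z_T-X)$ under $\P_X^G$ converges in $\ell^1$ to that of $(Z^*,R^*+Y)$, where $Y$ is uniform on $\{1,\ldots,U\}$ and independent of $(Z^*,R^*)$. The latter law is within $2\fb^T/U$ of the law of $(Z^*,Y)$. It is thus within $4\fb^T/U<\eta/2$ of the product of its marginals. Since $\P^F_X(Z_h\in\cdot)$ converges to $\P^F(Z_h\in\cdot)$, we deduce from \eqref{eq:T} that $p_X$ satisfies \eqref{eq:O} for large $X$.
\end{proof}

\subsection{Limits of the very fat generic GW tree}

\begin{proof}[Proof of Theorem \ref{th:2}]
By Proposition \ref{prop:sup}, a generic $p$ is positive on $\Np$ and belongs to all the sets $\co(F,h,\eta)$ with rational $\pi_N$, $\lambda$ and $\eta$. Fix such a $p$. Let $\cl$ be the closed set of limit points of $H^\theta$ as $\theta\to+\infty$.

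Take $T$ and $G$ as in \eqref{eq:O}. By \eqref{eq:back}, the left-hand side of \eqref{eq:O} equals $\E^G\|K_{T,Z_T}-H^F\|_h$. By \eqref{eq:back} and (F1), we have $H^W(h,k)=\E^G[K_{T,Z_T}(h,k)\mid W]$. Jensen's inequality gives $\E^G\|H^W-H^F\|_h<\eta$. So there is $\theta>1/\eta$ with $\|H^\theta-H^F\|_h<\eta$. Hence $H^F\in\cl$, first for rational parameters, and then for every $F$ of the form \eqref{eq:F} by continuity.

For fixed $\lambda$, these functions $H^F$ form a convex set. Let $\theta>0$ be rational, and take $F(x)=(x^\theta\e^{-x})^\lambda$ with $\lambda\theta\in\Np$. As $\lambda\to\infty$, the mixing measure in \eqref{eq:HF} converges weakly to $\delta_\theta$, so $H^F\to H^\theta$. Finitely many rational $\theta$ can be treated with the same values of $\lambda$. Thus $\cl$ contains all the convex combinations of the $H^\theta$ with rational $\theta$. By continuity in $\theta$, it is the closed convex hull of the whole family.

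In particular, $H=\int H^\theta\nu(d\theta)$ is the limit of $H^{\theta_m}$ for some sequence $\theta_m\to+\infty$. By (F2), if $m(n)\to\infty$ slowly enough and $a_n=\lceil\theta_{m(n)}\mu^n\rceil$, then $K_{n,a_n}\to H$. Since $H\in\cg$, we conclude with \eqref{eq:loc}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:3}]
For generic $p\in\Psup$, set $\ce=\{H^\theta,\ \theta\in(0,+\infty)\}$. This is a subset of $\cm$ by (F1), and its closure is convex by Theorem \ref{th:2}. It has at least two points: otherwise, by \eqref{eq:HF}, the law of $W$ under $\P^F$ would not depend on $F$. Proposition \ref{prop:univ} applies.
\end{proof}

\end{document}
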